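\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=25.4mm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=2pt,itemsep=1pt,parsep=0pt}
\setlist[enumerate,1]{label=\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Par}{\mathsf{par}}
\newcommand{\Ser}{\mathsf{ser}}
\newcommand{\Sq}{\mathsf{sq}}
\newcommand{\Rung}{\mathsf{rung}}

\title{Avoiding cycle lengths modulo $k$ in large 2-connected cubic graphs}
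\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every $k\geq 217$ and every $m$, there are arbitrarily large 2-connected cubic graphs with no cycle of length $m$ modulo $k$. This answers a question of Lyngsie and Merker for all but finitely many residue classes. For $m=0$ we give the complete answer: all large 2-connected cubic graphs contain a cycle of length divisible by $k$ if and only if $k\leq 4$.

We also construct arbitrarily large 2-connected cubic graphs whose cycle lengths meet only $\OO(k^{0.8241})$ residue classes modulo $k$. Our main tool adapts a construction of Gollin et al., which turns sets with many differences and few sums into ladders with few cycle lengths.

Finally, we consider large trees with all degrees in $\{1,3\}$. We prove that the minimum number of leaf-to-leaf distances in $[0,N]$ is $\Omega(N^{3/4})$ and $\OO(N^{0.8241})$, improving both known exponents.
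\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is concerned with whether a large sparse graph must contain a cycle whose length lies in a prescribed residue class. Lyngsie and Merker~\cite{LM21} showed that it must, provided that the modulus is odd and the graph is cubic and 3-connected.

\begin{theorem}[Lyngsie and Merker~\cite{LM21}]\label{thm:LM}
For every odd $k$, every sufficiently large 3-connected cubic graph contains cycles of all lengths modulo $k$.
\end{theorem}

Cycle lengths in residue classes have been studied since Bollob\'as~\cite{Bol77} proved that, for odd $k$, large average degree forces all residues modulo $k$. By a theorem of Gao, Huo, Liu, and Ma~\cite{GHLM22}, minimum degree $k+1$ forces all even residues (see~\cite{BGLP26,LMZ26} for recent refinements). Far less is known when the degree does not grow with $k$. Thomassen~\cite{Tho83} obtained all even residues in graphs of minimum degree 3 and large girth. For two small moduli, no assumption on the girth is needed.

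\begin{theorem}[Chen and Saito~\cite{CS94}; Dean, Lesniak, and Saito~\cite{DLS93}]\label{thm:small}
Every graph of minimum degree at least 3 contains a cycle of length divisible by 3 and a cycle of length divisible by 4.
\end{theorem}

Theorem~\ref{thm:LM} needs some connectivity assumption, because a large connected cubic graph may have only short cycles. Large 2-connected cubic graphs, on the other hand, do have long cycles. Let us call a pair $(m,k)$ \emph{avoidable} if there are arbitrarily large 2-connected cubic graphs with no cycle of length $m$ modulo $k$. Bipartite graphs show that $(m,k)$ is avoidable when $m$ is odd and $k$ is even. Lyngsie and Merker proved that $(m,k)$ is also avoidable when $k\geq 12$ and both $m$ and $k$ are divisible by 3, and they raised the general problem.

\begin{question}[Lyngsie and Merker~\cite{LM21}]\label{q:LM}
For which $m$ and $k$ does every sufficiently large 2-connected cubic graph contain a cycle of length $m$ modulo $k$?
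\end{question}

Both families of examples depend on a small divisor of $k$, and they say nothing when $k$ is coprime to 6. Our main result is that, once $k$ is moderately large, the arithmetic of $m$ and $k$ plays no role.

\begin{theorem}\label{thm:main}
For every $k\geq 217$ and every $m\in\Z$, the pair $(m,k)$ is avoidable.
\end{theorem}

Thus only finitely many residue classes have the property in Question~\ref{q:LM}. We do not determine this finite list in full, but we do determine its members with $m=0$.

\begin{theorem}\label{thm:zero}
The pair $(0,k)$ is avoidable if and only if $k\geq 5$.
\end{theorem}

In particular, there is no odd $k\geq5$ for which Theorem~\ref{thm:LM} extends to 2-connected cubic graphs. For large $k$, it fails for almost all residues at once. Throughout the paper, we let
\[
C\coloneqq\frac{\log 2}{\log(1+\sqrt2)}<0.7865\qquad\text{and}\qquad \kappa\coloneqq\frac1{2-C}<0.8241 .
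\]

\begin{theorem}\label{thm:few}
Fix $\beta>\kappa$. For every $k$, there are arbitrarily large 2-connected cubic graphs whose cycle lengths meet only $\OO(k^\beta)$ residue classes modulo $k$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:few} rest on an idea of Gollin, Gorsky, Hatzel, Hendrey, Huynh, McFarland, Soko\l{}owski, Wiederrecht, and Wollan~\cite[Section~5]{GGH26}. If the rungs of a subdivided ladder have positions $x_i$ and lengths $y_i$, then its cycles have lengths $(y_i-x_i)+(y_j+x_j)$. When all the numbers $y_i\pm x_i$ come from one set $A$, the available positions are governed by the difference set $A-A$ and the cycle lengths by the sumset $A+A$. Gollin et al.\ apply this to sets of Hennecart, Robert, and Yudin~\cite{HRY99} to obtain subdivided ladders with few cycle lengths.

Two things have to be added for our purposes. First, a cubic graph has no subdivided edges. We replace each rung by a graph in which all paths between the two ends have nearly the prescribed length, and whose own cycle lengths can be steered around a given residue class. Second, we cannot choose the modulus. We therefore start from a periodic set $A$ and dilate it by a real factor until its period divides $k$.

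A closely related use of sums and differences appears in earlier work of Di Braccio, Katsamaktsis, Ma, Malekshahian, and Zhao~\cite{DKMMZ25} on \emph{1--3 trees}, that is, trees with all degrees in $\{1,3\}$. Let $f(N)$ be the largest integer such that every sufficiently large 1--3 tree has at least $f(N)$ distinct leaf-to-leaf distances in $[0,N]$. Disproving a conjecture of Narins, Pokrovskiy, and Szab\'o~\cite{NPS17}, they showed that $f(N)\in\OO(N^{0.91})$. They also proved that $f(N)\in\Omega(N^{2/3})$. We narrow this gap from both sides.

\begin{theorem}\label{thm:trees}
We have $f(N)\in\Omega(N^{3/4})$, and $f(N)\in\OO(N^\beta)$ for every $\beta>\kappa$.
\end{theorem}

\textbf{Paper Outline.} Section~\ref{sec:ladders} develops the ladder construction, which we use in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:zero} is proved in Section~\ref{sec:zero}, Theorem~\ref{thm:few} in Section~\ref{sec:few}, and Theorem~\ref{thm:trees} in Section~\ref{sec:trees}. We close in Section~\ref{sec:extensions} with two further consequences and some open problems.

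\section{Cubic ladders from difference sets}\label{sec:ladders}
All graphs are finite and simple unless we call them multigraphs. We write $\Lambda(G)$ for the set of cycle lengths of $G$, and $A\pm B\coloneqq\{a\pm b\mid a\in A,\ b\in B\}$. Recall that a connected cubic graph is 2-connected as soon as each of its edges lies on a cycle.

\subsection{Gadgets}
A \emph{gadget} is a connected graph $H$ with two vertices of degree 1, called its \emph{terminals}, such that all other vertices have degree 3 and every edge lies on a path between the terminals. We write $\Pi(H)$ for the set of lengths of these paths. The gadget $K_2$ is \emph{trivial}. To \emph{join} two vertices by $H$ is to identify them with the terminals of a new copy of $H$.

We \emph{cut} a 2-connected cubic graph by deleting an edge $uv$ and adding pendant edges at $u$ and $v$. Any two edges of a 2-connected graph lie on a common cycle, so the result is a gadget. Let $D$, $K$, and $P$ be obtained by cutting $K_4$, $K_{3,3}$, and the Petersen graph, respectively. Then
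\begin{align*}
\Pi(D)&=\{4,5\}, & \Pi(K)&=\{5,7\}, & \Pi(P)&\subseteq[6,10],\\
\Lambda(D)&=\{3,4\}, & \Lambda(K)&=\{4,6\}, & \Lambda(P)&\subseteq[5,9].
\end{align*}

Let $H_1$ and $H_2$ be gadgets, not both trivial. The gadget $\Par(H_1,H_2)$ consists of two vertices joined by both $H_1$ and $H_2$, with a pendant edge at each of these two vertices. We have
\begin{equation}\label{eq:par}
\begin{aligned}
\Pi(\Par(H_1,H_2))&=\big(\Pi(H_1)\cup\Pi(H_2)\big)+2,\\
\Lambda(\Par(H_1,H_2))&=\Lambda(H_1)\cup\Lambda(H_2)\cup\big(\Pi(H_1)+\Pi(H_2)\big).
\end{aligned}
\end{equation}
If neither is trivial, then the gadget $\Ser(H_1,H_2)$ is obtained from their disjoint union by deleting one terminal of each and adding an edge between the neighbours of the deleted terminals. Here
\begin{equation}\label{eq:ser}
\Pi(\Ser(H_1,H_2))=\Pi(H_1)+\Pi(H_2)-1,\qquad \Lambda(\Ser(H_1,H_2))=\Lambda(H_1)\cup\Lambda(H_2).
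\end{equation}

The \emph{towers} over a non-trivial gadget $B$ are the gadgets $B_0\coloneqq B$ and $B_{t+1}\coloneqq\Par(B_t,B_t)$. They are two-terminal versions of the perfect binary trees used in~\cite{NPS17,DKMMZ25}, and they will take the place of subdivided edges. Induction on $t$ using~\eqref{eq:par} gives the following.

\begin{lemma}\label{lem:tower}
Let $B$ be a non-trivial gadget with $\Pi(B)\subseteq[g,h]$. For every $t\geq0$, we have $\Pi(B_t)=\Pi(B)+2t$ and $\Lambda(B_t)\subseteq\Lambda(B)\cup[2g,\,2h+4t-4]$.
\end{lemma}

The important feature is that $\Pi(B_t)$ does not spread out as $t$ grows.

\subsection{The ladder}
A \emph{difference cover of period $q$} is a set $A\subseteq\Z$ with $A+q\Z=A$ and $A-A=\Z$. The next lemma is our cubic counterpart of the ladder construction in~\cite{GGH26}.

\begin{lemma}\label{lem:ladder}
Let $A$ be a difference cover of period $q$, let $B$ be a non-trivial gadget with $\Pi(B)\subseteq[g,h]$, and let $\rho>0$ and $\tau$ be real numbers. For every $n\geq2$, there is a 2-connected cubic graph $G$ with at least $2n$ vertices such that every $\ell\in\Lambda(G)$ satisfies one of the following:
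\begin{enumerate}
\item $\ell\in\Lambda(B)$,
\item $2g\leq \ell<2h+2\rho q$, or
\item $\tau+\rho(s-1)-4<\ell\leq\tau+\rho s+2(h-g)$ for some $s\in A+A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i\in\{1,\dots,n\}$, choose $a_i,a_i'\in A$ with $a_i-a_i'=\lfloor 4i/\rho\rfloor$, and let
\[
y_i\coloneqq\rho a_i-2i+\tau/2 .
\]
We may add the same multiple of $q$ to $a_i$ and $a_i'$, so we may assume that $g\leq y_i<g+\rho q$. Since $0\leq 4i-\rho(a_i-a_i')<\rho$, we have
\begin{equation}\label{eq:y}
y_i+2i=\tau/2+\rho a_i\qquad\text{and}\qquad \tau/2+\rho(a_i'-1)<y_i-2i\leq\tau/2+\rho a_i'.
\end{equation}
Let $t_i\coloneqq\lfloor (y_i-g)/2\rfloor$. Then $0\leq 2t_i<\rho q$, and by Lemma~\ref{lem:tower},
\begin{equation}\label{eq:p}
y_i-2<p\leq y_i+h-g\qquad\text{for all }p\in\Pi(B_{t_i}).
\end{equation}

Let $L$ be the cubic multigraph formed by two disjoint paths $u_1\dots u_n$ and $v_1\dots v_n$ and the \emph{rungs} $u_iv_i$, where the rungs $u_1v_1$ and $u_nv_n$ are doubled. We obtain $G$ from $L$ by deleting each rung $u_iv_i$ and joining its ends by $B_{t_i}$ instead. As these gadgets are non-trivial, $G$ is simple. It is also connected and cubic, and each of its edges lies on a cycle. Hence $G$ is 2-connected.

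Consider a cycle of $G$, of length $\ell$. If it lies within one gadget, then i) or ii) holds by Lemma~\ref{lem:tower}. Otherwise it arises from a cycle of $L$. Such a cycle has exactly two rungs, say with indices $i\leq j$, and $2(j-i)$ further edges. Therefore
\[
\ell=(p-2i)+(p'+2j)\qquad\text{for some }p\in\Pi(B_{t_i})\text{ and }p'\in\Pi(B_{t_j}).
\]
By~\eqref{eq:y} and~\eqref{eq:p}, outcome iii) holds with $s=a_i'+a_j$.
\end{proof}

\section{Avoiding a prescribed residue}\label{sec:main}
To avoid a single residue class, a very small difference cover suffices. We first choose the gadget $B$ so that the first two outcomes of Lemma~\ref{lem:ladder} are harmless.

\begin{lemma}\label{lem:base}
For every integer $m\geq3$, there are integers $g\leq h$ and a non-trivial gadget $B$ with $\Pi(B)\subseteq[g,h]$ such that
\[
m<2g,\qquad 2h\leq m+16,\qquad\text{and}\qquad \Lambda(B)\subseteq[3,m+5]\setminus\{m\}.
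\]
Moreover, $h-g=4$ if $m=4$, and $h-g=2$ otherwise.
\end{lemma}
\begin{proof}
For $m=3$, take $B=K$ and $[g,h]=[5,7]$. For $m=4$, take $B=P$ and $[g,h]=[6,10]$.

For $m\geq5$, let $t$ be the least non-negative integer with $m<8t+14$, and let $B\coloneqq\Ser(D_t,D_t)$, where $D_t$ is the tower over $D$. By Lemma~\ref{lem:tower} and~\eqref{eq:ser}, we may take $[g,h]=[4t+7,4t+9]$, so $m<2g$. If $t=0$, then $\Lambda(B)=\{3,4\}$ and $2h=18\leq m+13$. If $t\geq1$, then $m\geq 8t+6$. In this case $2h\leq m+12$, and every cycle of $B$ has length at most $4t+6<m$.
\end{proof}

We can now prove our main result, which we restate.

\begin{reptheorem}{thm:main}
For every $k\geq 217$ and every $m\in\Z$, the pair $(m,k)$ is avoidable.
\end{reptheorem}
\begin{proof}
We may assume that $3\leq m\leq k+2$. Let $B$, $g$, and $h$ be given by Lemma~\ref{lem:base}. The set $A\coloneqq\{0,1,3\}+6\Z$ is a difference cover of period 6, and no element of $A+A$ is congruent to 5 modulo 6. Let
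\[
\rho\coloneqq k/18\qquad\text{and}\qquad\tau\coloneqq m+4-5\rho .
\]
Since $k\geq217$, we have
\begin{equation}\label{eq:rho}
\rho>2(h-g)+4 .
\end{equation}
Let $G$ be the graph from Lemma~\ref{lem:ladder}, with $n$ as large as we like. Suppose that $G$ has a cycle of length $\ell=m+zk$ for some $z\in\Z$. As $\ell\geq3>m-k$, either $\ell=m$ or $\ell\geq m+k$. This excludes outcome i). It also excludes outcome ii), because $m<2g$ and $2h+12\rho\leq m+16+2k/3<m+k$.

So outcome iii) holds for some $s\in A+A$. Substituting $\ell=\tau+\rho(18z+5)-4$ gives
\[
s-1<18z+5\leq s+\frac{2(h-g)+4}{\rho}<s+1,
\]
where the last inequality is~\eqref{eq:rho}. Thus $s=18z+5$ is congruent to 5 modulo 6, a contradiction.
\end{proof}

If $m\not\equiv4\pmod k$, then~\eqref{eq:rho} holds for all $k\geq145$, and so does the rest of the proof.

\section{Cycles of length divisible by $k$}\label{sec:zero}
Small moduli leave no room for the rounding in Lemma~\ref{lem:ladder}, so in this section we track lengths exactly. We use chains of 4-cycles and rungs, which also underlie the examples in~\cite{LM21}.

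For a gadget $H$, the gadget $\Sq(H)$ is obtained from a 4-cycle $x_1x_2x_3x_4$ by joining $x_2$ and $x_4$ by $H$ and adding pendant edges at $x_1$ and $x_3$. If $H$ is non-trivial, we also let $\Rung(H)\coloneqq\Par(H,K_2)$. Then
\begin{equation}\label{eq:sq}
\begin{aligned}
\Pi(\Sq(H))&=\{4\}\cup(\Pi(H)+4), & \Lambda(\Sq(H))&=\Lambda(H)\cup\{4\}\cup(\Pi(H)+2),\\
\Pi(\Rung(H))&=\{3\}\cup(\Pi(H)+2), & \Lambda(\Rung(H))&=\Lambda(H)\cup(\Pi(H)+1).
\end{aligned}
\end{equation}
Suppose that $H$ has the form $\Sq(H')$, or the form $\Par(H',H')$ with $H'$ non-trivial. Then the neighbours of its terminals are distinct and non-adjacent. The \emph{closure} $\overline H$ is obtained by deleting the terminals and adding an edge between these neighbours. It is a 2-connected cubic graph with
\begin{equation}\label{eq:closure}
\Lambda(\overline H)=\Lambda(H)\cup(\Pi(H)-1).
\end{equation}

A \emph{chain} is a sequence of integers $s_1<\dots<s_n$, each labelled $\Sq$ or $\Rung$, such that $s_1$ and $s_n$ are labelled $\Sq$, and any two consecutive terms either
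\begin{itemize}
\item are both labelled $\Sq$ and differ by 4, or
\item have different labels and differ by 3.
\end{itemize}
Given a chain, we let $s_0\coloneqq s_1-1$ and $s_{n+1}\coloneqq s_n+1$.

\begin{lemma}\label{lem:chain}
For every chain $s_1,\dots,s_n$, there is a 2-connected cubic graph $G$ with at least $2n$ vertices and $\Lambda(G)=\{4\}\cup\{s_j-s_i+2\mid 0\leq i<j\leq n+1\}$.
\end{lemma}
\begin{proof}
Let $H_0\coloneqq K_2$, and obtain $H_j$ from $H_{j-1}$ by applying the operation that labels $s_j$. Let $r_j\coloneqq2$ if this operation is $\Sq$, and $r_j\coloneqq1$ otherwise. Then $s_{j+1}-s_j=r_j+r_{j+1}$ for $1\leq j<n$. We claim that for $1\leq j\leq n$,
\[
\Pi(H_j)=\{s_j+r_j-s_i+2\mid 0\leq i\leq j\}.
\]
This holds for $H_1=D$. By~\eqref{eq:sq}, we have $\Pi(H_{j+1})=\{r_{j+1}+2\}\cup(\Pi(H_j)+2r_{j+1})$, so the claim follows by induction.

The cycle lengths of $H_1$ are 4 and $s_1-s_0+2$. Apart from 4, the cycles created when passing from $H_j$ to $H_{j+1}$ have the lengths in $\Pi(H_j)+r_{j+1}=\{s_{j+1}-s_i+2\mid 0\leq i\leq j\}$. Finally, $\Pi(H_n)-1=\{s_{n+1}-s_i+2\mid 0\leq i\leq n\}$. By~\eqref{eq:closure}, we may take $G\coloneqq\overline{H_n}$.
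\end{proof}

Chains take care of almost all the moduli we need.

\begin{lemma}\label{lem:odd}
The pair $(0,k)$ is avoidable for $k=8$ and for every odd $k\geq7$ other than 9.
\end{lemma}
\begin{proof}
For $k=8$, apply Lemma~\ref{lem:chain} to a chain with an odd number $n$ of terms, all labelled $\Sq$. The only cycle lengths divisible by 4 are 4 and $4n$, and neither is divisible by 8.

Now let $k$ be odd. Let $k'\coloneqq k$ if $k\equiv3\pmod4$, and $k'\coloneqq k-6$ otherwise. In both cases $k'\geq7$ and $k'\equiv3\pmod4$. Let
\[
S\coloneqq\Big(\{x\in\Z\mid 0\leq x\leq k'\text{ and }x\equiv0\text{ or }3\ (\mathrm{mod}\ 4)\}\cup\{k-3\}\Big)+k\Z .
\]
Consecutive elements of $S$ differ by 1 or 3, and the difference 1 never occurs twice in a row. Hence no two elements of $S$ differ by 2.

We define a labelled sequence of period $2k$ by listing its terms in $[0,2k)$.
\begin{itemize}
\item If $k'=k$, then $0$ is labelled $\Rung$, and $3,7,\dots,2k-3$ are labelled $\Sq$.
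\item If $k'=k-6$, then $0$, $k-3$, and $2k-6$ are labelled $\Rung$. The terms labelled $\Sq$ are $3,7,\dots,k-6$, together with $k,k+4,\dots,2k-9$, and $2k-3$.
\end{itemize}
All terms belong to $S$. For every $t\geq1$, the terms from $k+4$ to $2kt+3$ form a chain, and the numbers $s_0=k+3$ and $s_{n+1}=2kt+4$ belong to $S$ as well. If $k$ divided some $s_j-s_i+2$, then $S$ would contain both $s_j$ and $s_j+2$. So the graph given by Lemma~\ref{lem:chain} has no cycle of length divisible by $k$.
\end{proof}

For the three remaining moduli, we also use the operation $\Par$.

\begin{lemma}\label{lem:sporadic}
The pair $(0,k)$ is avoidable for $k\in\{5,6,9\}$.
\end{lemma}
\begin{proof}
Call a graph \emph{good} if it has no cycle of length divisible by $k$. A gadget $H$ has \emph{type} $T$ if every element of $\Pi(H)$ is congruent modulo $k$ to an element of $T$. All computations below use~\eqref{eq:par}, \eqref{eq:sq}, and~\eqref{eq:closure}.

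For $k\in\{5,6\}$, the following table lists the effect of an operation on a gadget $H$ of a given type.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$k$ & type of $H$ & new gadget & residues of new cycles & new type\\ \hline
5 & $\{4,0\}$ & $\Sq(H)$ & $1,2,4$ & $\{3,4\}$\\
5 & $\{3,4\}$ & $\Par(H,H)$ & $1,2,3$ & $\{0,1\}$\\
5 & $\{0,1\}$ & $\Sq(H)$ & $2,3,4$ & $\{4,0\}$\\ \hline
6 & $\{4,5\}$ & $\Par(H,H)$ & $2,3,4$ & $\{0,1\}$\\
6 & $\{0,1\}$ & $\Sq(H)$ & $2,3,4$ & $\{4,5\}$
\end{tabular}
\end{center}
In both cases $D$ is good and has type $\{4,5\}$. Starting from $D$ and running through the relevant rows repeatedly, we obtain arbitrarily large good gadgets of type $\{4,5\}$ and of the form $\Sq(H)$. Their closures are good, since the new cycles have length 3 or 4 modulo $k$.

For $k=9$, let $H_0\coloneqq\Par(K,K)$ and $H_{n+1}\coloneqq\Sq(\Rung(H_n))$. We claim that $H_n$ is good and that
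\[
\Pi(H_n)\subseteq(3\Z+1)\cup\{6n+9\}.
\]
This holds for $n=0$, since $\Pi(H_0)=\{7,9\}$ and $\Lambda(H_0)=\{4,6,10,12,14\}$. If it holds for $n$, then $\Pi(\Rung(H_n))\subseteq3\Z\cup\{6n+11\}$. So neither of the next two operations creates a cycle of length divisible by 3, and the claim holds for $n+1$.

In the closure of $\Par(H_n,H_n)$, every cycle length outside $\Lambda(H_n)$ lies in $\Pi(H_n)+\Pi(H_n)$ or in $\Pi(H_n)+1$. The only multiple of 3 in these sets is $12n+18$. Hence this closure is good whenever $n$ is not divisible by 3.
\end{proof}

\begin{reptheorem}{thm:zero}
The pair $(0,k)$ is avoidable if and only if $k\geq 5$.
\end{reptheorem}
\begin{proof}
By Theorem~\ref{thm:small}, the pair is not avoidable for $k\leq4$. Every $k\geq5$ has a divisor $d$ that is 6, 8, 9, or a prime larger than 3. By Lemmas~\ref{lem:odd} and~\ref{lem:sporadic}, the pair $(0,d)$ is avoidable, and therefore so is $(0,k)$.
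\end{proof}

\section{Cubic graphs with few residues}\label{sec:few}
To miss most residues, we need difference covers with much smaller sumsets. As in~\cite{GGH26}, the starting point is the following theorem.

\begin{theorem}[Hennecart, Robert, and Yudin~\cite{HRY99}]\label{thm:HRY}
If $\alpha>C$, then some finite set $A_0\subseteq\Z$ with $|A_0|\geq2$ satisfies $|A_0+A_0|\leq|A_0-A_0|^\alpha$.
\end{theorem}

Difference covers with small sumsets go back to Haight~\cite{Hai73}; see also Ruzsa~\cite{Ruz08}. We derive the version we need by a standard projection and covering argument.

\begin{lemma}\label{lem:cover}
Let $\alpha>C$. For every sufficiently large prime $q$, there is a difference cover $A$ of period $q$ such that $A+A$ meets at most $q^\alpha$ residue classes modulo $q$.
\end{lemma}
\begin{proof}
Choose $\alpha'$ with $C<\alpha'<\alpha$, let $A_0$ be given by Theorem~\ref{thm:HRY} for $\alpha'$, and let $\delta\coloneqq|A_0-A_0|$. Let $d$ be minimal with $\delta^d\geq q$, and let $E\coloneqq A_0^d\subseteq\Z^d$. Then $|E-E|=\delta^d$ and $|E+E|\leq(\delta q)^{\alpha'}$.

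Let $\varphi\colon\Z^d\to\Z/q\Z$ be a uniformly random homomorphism. For large $q$, distinct elements of $E-E$ remain distinct modulo $q$, so they have the same image with probability $1/q$. The expected number of ordered pairs of elements of $E-E$ with the same image is therefore at most $\delta^d+\delta^{2d}/q\leq2\delta^{2d}/q$. By the Cauchy--Schwarz inequality, we can fix $\varphi$ so that $F\coloneqq\varphi(E)$ satisfies $|F-F|\geq q/2$.

If we take $\lfloor\log_2q\rfloor+1$ independent random translates of $F-F$, then the expected number of uncovered residues is less than 1. Hence there is a set $T\subseteq\Z/q\Z$ with $0\in T$, $|T|\leq\log_2q+2$, and $F-F+T=\Z/q\Z$. Let $A$ be the preimage of $F+T$ in $\Z$. Then $A-A=\Z$, and $A+A$ meets at most $|T|^2(\delta q)^{\alpha'}$ residue classes. This is at most $q^\alpha$ for large $q$.
\end{proof}

\begin{reptheorem}{thm:few}
Fix $\beta>\kappa$. For every $k$, there are arbitrarily large 2-connected cubic graphs whose cycle lengths meet only $\OO(k^\beta)$ residue classes modulo $k$.
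\end{reptheorem}
\begin{proof}
We may assume that $k$ is large. Choose $\alpha\in(C,1)$ with $\gamma\coloneqq1/(2-\alpha)\leq\beta$, and a prime $q$ with $k^\gamma\leq q\leq2k^\gamma\leq k$. Let $A$ be given by Lemma~\ref{lem:cover}. Let $a\coloneqq\lfloor k/q\rfloor$ and $\rho\coloneqq k/(aq)$, so that $1\leq\rho<2$. Apply Lemma~\ref{lem:ladder} with $B=D$, $[g,h]=[4,5]$, and $\tau=0$.

Outcomes i) and ii) account for $\OO(q)$ lengths. The set $\{\rho s\mid s\in A+A\}$ is invariant under translation by $k$ and has at most $aq^\alpha$ points in $[0,k)$. Every length in outcome iii) is within distance 6 of this set. So the number of residues is $\OO(q+kq^{\alpha-1})=\OO(k^\gamma)$.
\end{proof}

\section{Leaf-to-leaf distances in 1--3 trees}\label{sec:trees}
For the upper bound in Theorem~\ref{thm:trees}, we feed Lemma~\ref{lem:cover} into the tree construction of~\cite{NPS17,DKMMZ25}. For the lower bound, we keep the case distinction of~\cite{DKMMZ25}, but replace the Erd\H{o}s--Szekeres theorem used there by the following two inequalities.

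\begin{theorem}[Ruzsa; see~\cite{Ruz09}]\label{thm:ruzsa}
For all finite non-empty sets $X,Y,Z\subseteq\Z$,
\[
|Z|\,|X-Y|\leq|X+Z|\,|Y+Z|\qquad\text{and}\qquad |Z|\,|X+Y|\leq|X+Z|\,|Y+Z|.
\]
\end{theorem}

In a tree, the sum $(y_i-i)+(y_j+j)$ is available only for $i<j$. We work with three blocks of indices, so that all the sums we need respect this order.

\begin{lemma}\label{lem:blocks}
Let $M\geq 1$ and $N\geq5M$ be integers, and let $n$ be sufficiently large in terms of $N$. For all $y_1,\dots,y_n\in\{1,\dots,M\}$, the set $L\coloneqq\{y_i+y_j+j-i\mid 1\leq i<j\leq n\}$ satisfies
\[
|L\cap[0,N]|\geq\frac18\left\lfloor\frac N{5M}\right\rfloor M^{2/3}.
\]
\end{lemma}
\begin{proof}
For $1\leq s\leq n/M$, let
\[
U_s\coloneqq\{y_i-i\mid (s-1)M<i\leq sM\}\qquad\text{and}\qquad V_s\coloneqq\{y_i+i\mid (s-1)M<i\leq sM\}.
\]
The set $V_s-U_s$ contains $2i$ for each of these $M$ indices, so $|U_s||V_s|\geq|V_s-U_s|\geq M$. For $d\geq1$, let $\lambda_d$ be the number of elements of $L$ in the interval $((d-1)M,(d+3)M]$. All elements of $U_s+V_{s+d}$ are of this kind, so $|U_s+V_{s+d}|\leq\lambda_d$.

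Fix an integer $d$ with $1\leq d\leq N/(5M)$. The $M+1$ numbers $|U_{1+2dj}|$ with $0\leq j\leq M$ lie in $\{1,\dots,M\}$, so they are not strictly increasing. Hence there are indices $r$, $s=r+d$, and $t=r+2d$ with $|U_r|\geq|U_t|$, and thus with $|U_r||V_t|\geq M$. By Theorem~\ref{thm:ruzsa},
\[
|V_t|\,|V_s-U_s|\leq|V_s+V_t|\,|U_s+V_t|\qquad\text{and}\qquad|U_r|\,|V_s+V_t|\leq|U_r+V_s|\,|U_r+V_t|.
\]
Combining these gives
\[
M^2\leq|U_r|\,|V_t|\,|V_s-U_s|\leq|U_r+V_s|\,|U_s+V_t|\,|U_r+V_t|\leq\lambda_d^2\lambda_{2d}.
\]
Therefore $\lambda_d+\lambda_{2d}\geq M^{2/3}$. We now sum over all admissible $d$. The intervals involved lie in $[0,N]$, since $(2d+3)M\leq5dM\leq N$. Each integer lies in at most four of the intervals, so it is counted at most eight times.
\end{proof}

\begin{reptheorem}{thm:trees}
We have $f(N)\in\Omega(N^{3/4})$, and $f(N)\in\OO(N^\beta)$ for every $\beta>\kappa$.
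\end{reptheorem}
\begin{proof}
We may assume that $N$ is large. For the lower bound, let $M\coloneqq\lfloor N^{3/4}\rfloor$, let $T$ be a sufficiently large 1--3 tree, and let $x_0x_1\dots x_{n+1}$ be a longest path of $T$. Note that $n$ tends to infinity with $|V(T)|$. Root $T$ at $x_0$, and for $v\neq x_0$ let $\mu(v)$ be the distance from $v$ to a nearest leaf in the subtree below $v$.

Suppose that $\mu(v)\geq M$ for some $v$. For each $j\in\{1,\dots,M\}$, consider a vertex furthest from the root among those with $\mu\geq j$. Both of its children have $\mu=j-1$, so two leaves of $T$ are at distance $2j$. This gives $M$ distances in $[0,N]$.

Otherwise, for each $i\in\{1,\dots,n\}$, the branch leaving the path at $x_i$ contains a leaf at some distance $y_i\in\{1,\dots,M\}$ from $x_i$. For $i<j$, the corresponding leaves are at distance $y_i+y_j+j-i$. Lemma~\ref{lem:blocks} now yields $\Omega(NM^{-1/3})=\Omega(N^{3/4})$ distances in $[0,N]$.

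For the upper bound, choose $\alpha\in(C,1)$ with $\gamma\coloneqq1/(2-\alpha)\leq\beta$, a prime $q\in[N^\gamma,2N^\gamma]$, and $A$ as in Lemma~\ref{lem:cover}. Let $n\geq 2$. For each $i\in\{1,\dots,n\}$, choose $a_i,a_i'\in A$ with $a_i-a_i'=2i$ and $y_i\coloneqq a_i-i\in\{1,\dots,q\}$. Take a path $x_1\dots x_n$ and make each $x_i$ adjacent to the root of a new perfect binary tree of depth $y_i-1$, using two such trees at each of $x_1$ and $x_n$. The result is a 1--3 tree.

Two leaves of the same binary tree are at distance less than $2q$. Leaves of different binary trees, attached at $x_i$ and $x_j$ with $i\leq j$, are at distance $(y_i-i)+(y_j+j)=a_i'+a_j\in A+A$. So there are at most $2q+(N/q+1)q^\alpha\in\OO(N^\gamma)$ distances in $[0,N]$.
\end{proof}

\section{On extensions and remaining cases}\label{sec:extensions}

\paragraph{Several residues.} If we give up an explicit bound on $k$, then Theorem~\ref{thm:main} extends to any fixed number of prescribed classes.

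\begin{theorem}
For every $t\geq 1$, every sufficiently large $k$, and any $t$ residue classes modulo $k$, there are arbitrarily large 2-connected cubic graphs with no cycle length in any of these classes.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cover}, we can fix a difference cover $A$ of some period $q$ such that $A+A$ meets fewer than $q/(2t)$ classes modulo $q$. Let $B$ be obtained by cutting a 2-connected cubic graph of girth $\gamma$. Such graphs exist for every $\gamma\geq3$ by a theorem of Sachs~\cite{Sac63}. Let $g\coloneqq\min\Pi(B)$, $h\coloneqq\max\Pi(B)$, and $\omega\coloneqq2(h-g)+4$. For $k\geq\omega q$, choose $\rho\in[\omega,2\omega)$ such that $k/(\rho q)$ is an integer.

The intervals in outcome iii) of Lemma~\ref{lem:ladder} have length $\rho+\omega\leq2\rho$. Their union is invariant under translation by $k$ and has density less than $1/t$ in the real line. Averaging over $\tau\in[0,k)$, we find a $\tau$ for which this union misses all $t$ classes.

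The lengths in outcomes i) and ii) lie in the interval $I_B\coloneqq[\gamma,\,|V(B)|+2h+4\omega q]$, which does not depend on $k$. By letting $\gamma$ grow, we can fix $t+1$ gadgets $B$ whose intervals $I_B$ are pairwise disjoint. Once $k$ exceeds all their endpoints, one of these intervals misses all $t$ classes, and we use the corresponding gadget.
\end{proof}

\paragraph{Long cycles.} Buci\'c, Gishboliner, and Sudakov~\cite{BGS22} proved that an $n$-vertex Hamiltonian graph of minimum degree at least 3 has $n^{1-o(1)}$ cycle lengths. One might hope that a 2-connected cubic graph of circumference $c$ likewise has $c^{1-o(1)}$ cycle lengths. This is false. In the proof of Theorem~\ref{thm:few}, take the ladder with $n=k$. All paths through its rungs have length $\OO(q)$, so its circumference is $c\in\Theta(k)$. Each residue class then contains a bounded number of its cycle lengths, and hence it has only $\OO(c^{0.8241})$ of them.

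\paragraph{Small moduli.} Our results do not decide every pair $(m,k)$ with $k\leq216$ and $m\not\equiv0\pmod k$, and we have not tried to optimise this bound. The residue 4 looks the most resistant, because all the constructions of Section~\ref{sec:zero} contain 4-cycles.

\begin{question}
What is the least $k$ for which $(4,k)$ is avoidable?
\end{question}

\paragraph{The exponents.} Theorem~\ref{thm:trees} leaves a gap between $3/4$ and $\kappa$. Any improvement of the constant $C$ in Theorem~\ref{thm:HRY} would lower the exponent $\kappa$ in both Theorem~\ref{thm:few} and Theorem~\ref{thm:trees}. It would be interesting to know whether the lower bound for trees also has a counterpart for cubic graphs.

\begin{question}
Do the cycle lengths of every sufficiently large 2-connected cubic graph meet $\Omega(k^{3/4})$ residue classes modulo $k$?
\end{question}

\end{document}
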